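\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}

\title{\bfseries A Forest-Counting Proof of the\\ Modular Nash--Williams Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jafari's modular Nash--Williams theorem says that a graph has a $k$-arc-connected orientation with any compatible outdegrees modulo $q$, provided that it is $(2q+2k-2)$-edge-connected or has $q+2k-1$ edge-disjoint spanning trees. We give a short, self-contained proof of the theorem and of its fractional form. The values of outdegree minus indegree are chosen to minimize an integer sum of squares indexed by the spanning forests with two components. Expanding one square then bounds the imbalance of every cut. The proof needs no linear algebra, real flows, compactness argument or tree-packing theorem.
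\end{abstract}

\section{Introduction}

By a theorem of Nash--Williams~\cite{NW}, every $2k$-edge-connected graph has an orientation in which at least $k$ edges leave each nonempty proper set of vertices. Jafari~\cite{Jafari} recently showed that, with connectivity larger by $2q-2$, one can also fix all outdegrees modulo $q$. His theorem contains the weak three-flow theorem of Thomassen~\cite{Thomassen} and its six-edge-connected version by Lov\'asz, Thomassen, Wu and Zhang~\cite{LTWZ}. We prove it by three elementary descents.

Let $G=(V,E)$ be a finite multigraph without loops, with $n\ge2$ vertices and $m$ edges. For $S\subseteq V$, the cut $\delta(S)$ consists of the edges between $S$ and $V\setminus S$. An orientation $D$ directs $d_D^+(S)$ of them out of $S$ and $d_D^-(S)$ into $S$. It is \emph{$k$-arc-connected} if $d_D^\pm(S)\ge k$ whenever $\varnothing\ne S\ne V$. For a vector $b\in\Z^V$, put $b(S)=\sum_{v\in S}b(v)$. The \emph{boundary} of $D$ is the vector $\partial_D(v)=d_D^+(v)-d_D^-(v)$. Edges inside $S$ cancel in the sum, so $\partial_D(S)=d_D^+(S)-d_D^-(S)$.

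A prescription $\pi:V\to\Z/q\Z$ is \emph{compatible} if its values add up to $m$ modulo $q$. An orientation \emph{realizes} $\pi$ if $d_D^+(v)\equiv\pi(v)\pmod q$ at every vertex.

\begin{theorem}[Modular Nash--Williams~{\cite[Theorem~1]{Jafari}}]\label{thm:main}
Let $q$ and $k$ be positive integers, and assume that
\begin{enumerate}
\item $G$ is $(2q+2k-2)$-edge-connected, or
\item $G$ has $q+2k-1$ edge-disjoint spanning trees.
\end{enumerate}
Then each compatible prescription modulo $q$ has a $k$-arc-connected realization.
\end{theorem}

\paragraph{One condition for both hypotheses.}
For real $\tau>0$, call $G$ \emph{$\tau$-partition-connected} if every partition of $V$ into $r$ nonempty parts has at least $\tau(r-1)$ edges between different parts. Such a graph is connected. When $\tau\ge q$, we find a realization with $|\partial_D(S)|\le(q/\tau)|\delta(S)|$ for every $S$. This is Jafari's fractional form, and both cases of Theorem~\ref{thm:main} follow from it by counting.

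\paragraph{Why a sum of squares controls all cuts.}
The prescription fixes the boundary modulo $2q$. Among the integer vectors $b$ with these residues and sum zero, we minimize
\[
 \sum_F w(F)\,b(A_F)^2.
\]
Here $F$ runs over the spanning forests with two components, $A_F$ is the vertex set of either component, and $w(F)$ is a product of edge weights. Moving $2q$ units of $b$ across an edge $e$ affects only the forests that $e$ completes to a tree. Minimality therefore says that, on average over the trees $T$ through $e$, a side of $T-e$ carries at most $q$. In each tree, $b(S)$ is a sum of such terms, one for each tree edge in $\delta(S)$. Thus $b(S)$ is at most $q$ times the average number of tree edges in the cut, and the weights are chosen to make that average small.

\paragraph{Relation to earlier proofs.}
The plan of balancing weights and then minimizing a quadratic form over a lattice coset is due to Alon, Buci\'c and Davies~\cite[Lemma~7]{ABD}, and we keep it. Jafari applies their method to the cycle space, using a rank identity and the tree-packing theorem of Nash--Williams and Tutte. He obtains the approximation step either from their lemma and matroid partition, or from determinants and least squares.

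The closest work, and the simplest earlier route that we know, is Naserasr's proof of this approximation step by spanning trees~\cite[Section~3]{Naserasr}. He finds the weights by compactness. He then constructs unit electrical currents, uses two-component forests to show that they are orthogonal to all circulations, and computes their energy. Finally he minimizes energy over real edge assignments and passes to a convergent subsequence. To reach Theorem~\ref{thm:main} from there, one adds fractional tree packing and Jafari's rounding.

Our contribution is Lemma~\ref{lem:forest}, which takes the forest sum itself as the quantity to minimize and reads off the cut inequalities directly. It replaces the currents, the orthogonality and energy identities, and the minimization over real assignments. Since it works with integers, no subsequence is needed either. The sum is classical: it is the second Symanzik polynomial~\cite{BW}, and by Kirchhoff's formulas it is proportional to the electrical energy of $b$. We use neither fact. The two supporting lemmas are known in substance. We credit them where they appear and prove them in full.

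\section{The weighting lemma}\label{sec:weights}

We identify spanning trees and forests with their edge sets, and $T$ always denotes a spanning tree. Given positive edge weights $w_e$, write
\[
 w(F)=\prod_{e\in F}w_e,\qquad Z=\sum_T w(T),\qquad Z_e=\sum_{T\ni e}w(T).
\]
Weights with small ratios $Z_e/Z$ were found by Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi~\cite{AGMOS}, who also had the idea of repeatedly lowering the weight of an overused edge. Versions proved by compactness appear in~\cite[Appendix~A]{Jafari} and~\cite[Lemma~11]{Naserasr}. We bound $Z$ from below with Kruskal's greedy tree~\cite{Kruskal}, so no tree packing is required.

\begin{lemma}[Weighting]\label{lem:weights}
If $G$ is $\tau$-partition-connected and $\rho>1/\tau$, there are positive integer weights such that $Z_e\le\rho Z$ for every edge $e$.
\end{lemma}

\begin{proof}
Since $\rho>1/\tau$, a sufficiently small rational $\varepsilon\in(0,1)$ satisfies
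\begin{equation}\label{eq:epsilon}
 0<1-\rho\varepsilon<(1-\varepsilon)^{1/\tau}.
\end{equation}
Start with all weights equal to one, and let $\kappa$ be the initial value of $Z$. While some edge has $Z_e>\rho Z$, multiply the weight of one such edge by $1-\varepsilon$. This replaces $Z$ by $Z-\varepsilon Z_e<(1-\rho\varepsilon)Z$.

Suppose that $N$ steps have been made, $t_e$ of them at the edge $e$. Build a spanning tree $T$ by scanning the edges in nondecreasing order of $t_e$ and keeping those that close no cycle. For $j\ge1$, let the edges with $t_e<j$ divide $V$ into $r_j$ components. Then $T$ has exactly $r_j-1$ edges with $t_e\ge j$. The graph has at least $\tau(r_j-1)$ such edges, because they include all edges between these components. Summing over $j$ gives $\sum_{e\in T}t_e\le N/\tau$. Hence
\[
 (1-\varepsilon)^{N/\tau}\le w(T)\le Z\le\kappa(1-\rho\varepsilon)^N.
\]
By~\eqref{eq:epsilon} this fails for large $N$, so the process stops. Multiplying the final weights by a common denominator leaves the ratios $Z_e/Z$ unchanged, since all spanning trees have the same size.
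\end{proof}

\section{Two-component forests and cuts}\label{sec:forests}

The next lemma is the main step.

\begin{lemma}[Forest lemma]\label{lem:forest}
Let $G$ be connected, with positive integer edge weights. Let $q\ge1$ be an integer, and let $a\in\Z^V$ have $a(V)=0$. Some $b\in\Z^V$ with $b(V)=0$ and $b\equiv a\pmod{2q}$ satisfies
\begin{equation}\label{eq:forest}
 |b(S)|\le q\sum_{e\in\delta(S)}\frac{Z_e}{Z}\qquad(S\subseteq V).
\end{equation}
\end{lemma}

\begin{proof}
For each spanning forest $F$ with exactly two components, let $A_F$ be the vertex set of one of them. Among all $b\in\Z^V$ with $b(V)=0$ and $b\equiv a\pmod{2q}$, choose one that minimizes the nonnegative integer
\[
 \Phi(b)=\sum_F w(F)\,b(A_F)^2.
\]
Because $b(V)=0$, it does not matter which component is called $A_F$. For an edge $e\in T$ with an end $u$, let $T_{e,u}$ be the vertex set of the component of $T-e$ that contains $u$.

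\emph{One edge.} Let $e$ have ends $u$ and $v$. Form $b'$ from $b$ by subtracting $2q$ at $u$ and adding $2q$ at $v$; then $\Phi(b')\ge\Phi(b)$. The term of $F$ can change only if $F$ separates $u$ from $v$. These forests are exactly the sets $T-e$ with $T\ni e$, and $w_e\,w(T-e)=w(T)$. Thus
\begin{align*}
 0\le w_e\bigl(\Phi(b')-\Phi(b)\bigr)
 &=\sum_{T\ni e}w(T)\Bigl(\bigl(b(T_{e,u})-2q\bigr)^2-b(T_{e,u})^2\Bigr)\\
 &=4q\sum_{T\ni e}w(T)\bigl(q-b(T_{e,u})\bigr).
\end{align*}
For either end $u$ of any edge $e$, we therefore have
\begin{equation}\label{eq:edge}
 \sum_{T\ni e}w(T)\,b(T_{e,u})\le qZ_e.
\end{equation}

\emph{One cut.} Fix $S$, and let $u(e)$ be the end in $S$ of an edge $e\in\delta(S)$. Every spanning tree satisfies
\begin{equation}\label{eq:tree}
 b(S)=\sum_{e\in T\cap\delta(S)}b(T_{e,u(e)}).
\end{equation}
Indeed, the indicator function $\one_S$ and the sum of the indicator functions of these sets $T_{e,u(e)}$ change by the same amount along each edge of $T$: both drop by one when the edge leaves $S$, and neither changes along an edge outside the cut. They therefore differ by a constant, and~\eqref{eq:tree} follows from $b(V)=0$.

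Multiply~\eqref{eq:tree} by $w(T)$, sum over $T$, and apply~\eqref{eq:edge}:
\[
 Z\,b(S)=\sum_{e\in\delta(S)}\ \sum_{T\ni e}w(T)\,b(T_{e,u(e)})
 \le q\sum_{e\in\delta(S)}Z_e.
\]
The same inequality for $V\setminus S$ bounds $-Z\,b(S)$, which proves~\eqref{eq:forest}.
\end{proof}

\section{From a boundary to an orientation}\label{sec:orientation}

Hakimi's criterion~\cite{Hakimi} tells us when a vector is the boundary of an orientation. We include the standard proof by path reversal; see also~\cite[Lemma~16]{Jafari}.

\begin{lemma}[Hakimi]\label{lem:hakimi}
Suppose that $b\in\Z^V$ has $b(v)\equiv\deg(v)\pmod2$ for every vertex $v$, and $|b(S)|\le|\delta(S)|$ for every $S\subseteq V$. Then $b=\partial_D$ for some orientation $D$.
\end{lemma}

\begin{proof}
Choose $D$ to minimize $\sum_v|\partial_D(v)-b(v)|$. The differences $\partial_D(v)-b(v)$ are even and have sum zero. If they do not all vanish, take $u$ with $\partial_D(u)>b(u)$, and let $R$ be the set of vertices reachable from $u$ by directed paths. No edge leaves $R$, so $\partial_D(R)=-|\delta(R)|\le b(R)$. Hence $\partial_D(v)<b(v)$ for some $v\in R$. Reversing a directed path from $u$ to $v$ lowers the boundary by two at $u$, raises it by two at $v$, and changes it nowhere else. This contradicts the choice of $D$.
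\end{proof}

\begin{theorem}[Fractional form]\label{thm:fractional}
Let $q\ge1$ be an integer, and let $G$ be $\tau$-partition-connected with $\tau\ge q$. Each compatible prescription $\pi$ modulo $q$ has a realization $D$ with
\begin{equation}\label{eq:cuts}
 2d_D^\pm(S)\ge\Bigl(1-\frac q\tau\Bigr)|\delta(S)|\qquad(S\subseteq V).
\end{equation}
\end{theorem}

\begin{proof}
By compatibility, the residues $\pi(v)$ have integer representatives $d(v)$ with sum exactly $m$. Put $a(v)=2d(v)-\deg(v)$, so that $a(V)=0$. Choose $\rho>1/\tau$ so close to $1/\tau$ that $\lfloor q\rho j\rfloor=\lfloor qj/\tau\rfloor$ for $j=0,\ldots,m$. Take the weights of Lemma~\ref{lem:weights} and the vector $b$ of Lemma~\ref{lem:forest}. Since $b(S)$ is an integer,
\[
 |b(S)|\le\bigl\lfloor q\rho|\delta(S)|\bigr\rfloor
 \le\frac q\tau|\delta(S)|\le|\delta(S)|\qquad(S\subseteq V).
\]
Also $b(v)\equiv a(v)\equiv\deg(v)\pmod2$. Lemma~\ref{lem:hakimi} gives an orientation with $\partial_D=b$. It realizes $\pi$, because
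\[
 2d_D^+(v)=\deg(v)+b(v)\equiv2d(v)\pmod{2q}.
\]
Finally, $2d_D^\pm(S)=|\delta(S)|\pm b(S)$, which gives~\eqref{eq:cuts}.
\end{proof}

\section{Checking the two hypotheses}\label{sec:hypotheses}

Since $d_D^\pm(S)$ is an integer, Theorem~\ref{thm:main} will follow if the right side of~\eqref{eq:cuts} exceeds $2k-2$ for every nonempty proper set $S$.

\paragraph{Edge-connectivity.}
Put $\lambda=2q+2k-2$ and $\tau=\lambda n/(2n-2)$, so that $\tau>\lambda/2\ge q$. If $G$ is $\lambda$-edge-connected, a partition into $r\ge2$ parts has at least $\lambda r/2$ edges between parts. This is at least $\tau(r-1)$, as $r\le n$. Theorem~\ref{thm:fractional} applies and gives
\[
 2d_D^\pm(S)\ge\Bigl(1-\frac q\tau\Bigr)\lambda>\lambda-2q=2k-2.
\]

\paragraph{Edge-disjoint spanning trees.}
Put $\tau=q+2k-1$. A spanning tree has at least $r-1$ edges between the parts of a partition into $r$ parts. A graph with $\tau$ edge-disjoint spanning trees is therefore $\tau$-partition-connected, and in particular $|\delta(S)|\ge\tau$. Theorem~\ref{thm:fractional} gives
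\[
 2d_D^\pm(S)\ge\tau-q=2k-1.
\]
Both cases of Theorem~\ref{thm:main} are proved.\hfill$\square$

\paragraph{Fractional packing.}
The same count applies when spanning trees carry nonnegative weights of total $\tau$, with load at most one on each edge. Thus a connected graph is $\tau$-partition-connected when $\tau$ is its fractional spanning-tree packing number $\tau_f(G)$. Theorem~\ref{thm:fractional} consequently contains Jafari's cut estimate for $\tau_f(G)>q$ and his realization theorem for $\tau_f(G)\ge q$~\cite[Theorems~6 and~8]{Jafari}.

\end{document}
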